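# The exact density region for the discrete Hardy uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lysen proved that decay of $f$ and $\hat f$ on sufficiently dense discrete subsets of $\mathbb R$ implies global decay, up to an unspecified polynomial loss. We determine exactly for which pairs of densities such a transfer holds without loss. The resulting region is strictly larger than the previously known one. We also replace the maximal gap condition by lower Beurling density, and we prove the transfer as a weighted $L^r$ inequality in every dimension. For example, Hardy's theorem holds on the pair $\{\pm\sqrt{n/s}\}$, $\{\pm\sqrt{n/t}\}$ if and only if $st>1$ and $\min(s,t)>1/2$.

## 1. Introduction

Throughout, $\hat f(\xi)=\int_{\mathbb R^d}f(x)e^{-2\pi ix\cdot\xi}\,dx$, the exponents $1<p,q<\infty$ satisfy $1/p+1/q=1$, and $a,b>0$. We write
$$\tau_p(x)=\tfrac2p|x|^p .$$

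### 1.1 Known results

For increasing sequences $\Lambda=(\lambda_j)$ and $M=(\mu_j)$ in $\mathbb R$, unbounded in both directions, define $s_{\rm gap}$ and $t_{\rm gap}$ by
$$\frac1{2s_{\rm gap}}=\limsup_{|j|\to\infty}|\lambda_j|^{p-1}(\lambda_{j+1}-\lambda_j),\qquad \frac1{2t_{\rm gap}}=\limsup_{|j|\to\infty}|\mu_j|^{q-1}(\mu_{j+1}-\mu_j).$$
Let $\mathcal H=\{f: f,\hat f\in H^1(\mathbb R)\}$. Kulikov, Nazarov and Sodin [KNS] proved that if $s_{\rm gap}^{1/p}t_{\rm gap}^{1/q}>1$, then every $f\in\mathcal H$ with $f|_\Lambda=0$ and $\hat f|_M=0$ is zero. Ramos and Sousa [RS] obtained the first discrete Hardy principle. To my knowledge, the strongest decay transfer result is the following, restated in our normalization.

**Theorem A** (Lysen [L1]). *Suppose that*
$$s_{\rm gap}>\Big(\frac{qa}{pb}\Big)^{1/q},\qquad t_{\rm gap}>\Big(\frac{pb}{qa}\Big)^{1/p}.\tag{1}$$
*Let $f\in\mathcal H$ and $K>0$, and suppose that*
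$$|f(x)|\le C(1+|x|)^Ke^{-\pi a\tau_p(x)},\qquad |\hat f(\xi)|\le C(1+|\xi|)^Ke^{-\pi b\tau_q(\xi)}\tag{2}$$
*for $x\in\Lambda$ and $\xi\in M$. Then (2) holds on $\mathbb R$ with some $\tilde K$ in place of $K$.*

The corner of the quadrant (1) lies on the critical curve $s^{1/p}t^{1/q}=1$, and (1) is sharp in that sense. A remark in [L1] gives $\tilde K=K$ for special sets built from complete interpolating sequences, under a stronger $\ell^1$ hypothesis.

The sequel [L2] treats $p=2$ and functions already known to have global Gaussian decay with $ab<1$. It finds the thresholds $\sqrt{a/b-a^2}$ and $\sqrt{b/a-b^2}$ for uniqueness from regularly distributed zeros. In higher dimensions, uniqueness is known for the spheres of radii $\sqrt n$ and small perturbations of them [S, RSt], and for certain discrete sets with non-sharp constants [A].

### 1.2 New results

Let $d\ge1$. For a closed set $\Lambda\subset\mathbb R^d$ and a unit vector $\omega$, put
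$$\Gamma_\omega=\{\tau_p(\rho):\rho>0,\ \rho\omega\in\Lambda\}.$$
Call $\Lambda$ *$p$-separated* if distinct points of each $\Gamma_\omega$ are at distance at least some $\delta>0$ independent of $\omega$. Its lower Beurling density is
$$D_p(\Lambda)=\liminf_{L\to\infty}\ \inf_{\omega,\ v\ge0}\frac{\#(\Gamma_\omega\cap[v,v+L))}{L}.$$
For $d=1$ these sets are discrete. For $d\geq2$ the basic examples are unions of concentric spheres. Put $\|g\|_{\infty,\Lambda}=\sup_\Lambda|g|$ and
$$\|g\|_{r,\Lambda}^r=\int_{S^{d-1}}\sum_{\rho>0:\ \rho\omega\in\Lambda}|g(\rho\omega)|^r(1+\rho)^{d-p}\,d\omega\qquad(1\le r<\infty).$$
For a $q$-separated set $M$ we use the same notation with $q$ in place of $p$.

A continuous function $m:[0,\infty)\to(0,\infty)$ is *moderate* if $m(v)\le Cm(v')e^{C|v-v'|^{\kappa_0}}$ for some $C$ and some $0<\kappa_0<1$. For moderate $m$ and $m_*$, set
$$W=m(\tau_p)e^{\pi a\tau_p},\qquad W_*=m_*(\tau_q)e^{\pi b\tau_q}.$$
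For instance, $m(\tau_p(x))$ may be $(1+|x|)^K$ or $\exp(K|x|^\nu)$, with $K\in\mathbb R$ and $0<\nu<p$. Finally, define
$$\sigma_p(a,b)=\inf_{0<\theta<\pi/(2p)}\frac{a\cos p\theta+b^{1-p}\sin^p\theta}{\sin p\theta}.$$
Lemma 1 evaluates this infimum. In particular,
$$\sigma_2(a,b)=\begin{cases}\sqrt{a/b-a^2},&ab\le1/2,\\ 1/(2b),&ab\ge1/2.\end{cases}$$

**Theorem 1.** *Let $\Lambda\subset\mathbb R^d$ be $p$-separated and let $M\subset\mathbb R^d$ be $q$-separated. Suppose that $s=D_p(\Lambda)$ and $t=D_q(M)$ satisfy*
$$s^{1/p}t^{1/q}>1,\qquad s>\sigma_p(a,b),\qquad t>\sigma_q(b,a).\tag{3}$$
*Then for all $W,W_*$ as above and all $1\le r,r_*\le\infty$, there is a constant $C$ such that every Schwartz function $f$ satisfies*
$$\|Wf\|_{L^r}+\|W_*\hat f\|_{L^{r_*}}\le C\big(\|Wf\|_{r,\Lambda}+\|W_*\hat f\|_{r_*,M}\big).\tag{4}$$

Each of the three inequalities in (3) is necessary, including its strictness.

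**Theorem 2.** *Let $d\ge1$.*

*(i) Let $0<s\le\sigma_p(a,b)$, and let $\gamma_j>0$ satisfy $\gamma_{j+1}-\gamma_j\ge1/s$. There is a radial Schwartz function $f$ that vanishes on all but finitely many of the spheres $\tau_p(x)=\gamma_j$, such that $e^{\pi b\tau_q}\hat f$ is bounded on $\mathbb R^d$ but $(1+|x|)^Ke^{\pi a\tau_p}f$ is unbounded for some $K$. If $s<\sigma_p(a,b)$, one can even make $e^{\pi a'\tau_p}f$ unbounded for some $a'<a$.*

*(ii) Let $s^{1/p}t^{1/q}=1$. There are sequences with $\gamma_{j+1}-\gamma_j\to1/s$ and $\gamma^*_{j+1}-\gamma^*_j\to1/t$, and a radial Schwartz function $f$, such that $f=0$ on all the spheres $\tau_p(x)=\gamma_j$, $\hat f=0$ on all the spheres $\tau_q(\xi)=\gamma_j^*$, and*
$$\|e^{\varepsilon|x|^p}f\|_1+\|e^{\varepsilon|\xi|^q}\hat f\|_1=\infty\quad\text{for every }\varepsilon>0.$$

Passing to subfamilies of spheres in (ii) gives counterexamples for all smaller densities. Thus **(3) is exactly the set of $(s,t)$ for which Theorem 1 is true.**

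**Corollary 3.** *In Theorem A, condition (1) can be replaced by the strictly weaker condition that $(s_{\rm gap},t_{\rm gap})$ satisfies (3). Moreover, $K$ can be any real number, and one can take $\tilde K=K$.*

**Corollary 4.** *Let $\Lambda,M\subset\mathbb R^d$ be $p$- and $q$-separated, with densities $s$ and $t$, and let $f$ be a Schwartz function.*

*(i) (Uniqueness.) If $s^{1/p}t^{1/q}>1$, $f|_\Lambda=0$ and $\hat f|_M=0$, then $f=0$.*

*(ii) (Hardy.) Let $p=2$, $a=b=1$, $st>1$ and $\min(s,t)>1/2$. If (2) holds on $\Lambda$ and $M$ with $K\geq 0$, then $f=Pe^{-\pi|x|^2}$ for a polynomial $P$ of degree at most $K$. For $d=1$, $\Lambda=\{\pm\sqrt{n/s}\}_{n\ge1}$ and $M=\{\pm\sqrt{n/t}\}_{n\ge1}$, this implication is false for all other $s,t>0$.*

*(iii) (Morgan.) Let $p\le q$ and $a=b>|\cos(\pi p/2)|^{1/p}$. Suppose that*
$$s^{1/p}t^{1/q}>1,\qquad s>a^{1-p}\sin^p\tfrac{\pi}{2p},\qquad t>a^{1-q}\sin^q\tfrac\pi{2q}.$$
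*If (2) holds on $\Lambda$ and $M$, then $f=0$.*

Already for $d=1$, part (i) extends the uniqueness theorem of [KNS] for Schwartz functions. For example, let $E\subset[0,1]$ be a finite set with more than $L$ points, where $L>1$. Then $\{\lambda:\lambda^2\in E+L\mathbb Z\}$ has $D_2>1$, while $s_{\rm gap}\le1/(L-1)$ can be arbitrarily small. For the larger class $\mathcal H$, our results are claimed only under the gap hypothesis of Corollary 3.

**Method and credit.** The substitution $\zeta\sim z^p$ and the comparison of the decay rates of $f$ and $\hat f$ come from [KNS] and [L1]. As in [L1], we use Beurling's products [B]. We replace zero counting by a localized interpolation formula, which loses nothing (§3). The same formula replaces the Wirtinger inequality, which is why gap conditions are not needed (§4). The iteration in §4 is similar in spirit to a dual argument of Adve [A]. The Neumann series in §7 follows the scheme of [KNS] and [A].

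Below, $C$ and $c$ denote positive constants that may change from line to line. Every statement has a symmetric version in which $(f,\Lambda,p,a)$ and $(\hat f,M,q,b)$ are exchanged.

## 2. The threshold

The function $u(\theta)=\sin^{p-1}\theta\,\sin((p-1)\theta)$ is strictly increasing on $[0,\frac\pi{2p}]$. Define $\theta_0\in(0,\frac\pi{2p}]$ by
$$u(\theta_0)=\min\{ab^{p-1},u(\tfrac\pi{2p})\}.$$

**Lemma 1.** *We have $\sigma_p(a,b)=b^{1-p}\sin^{p-1}\theta_0\cos((p-1)\theta_0)$. The function $\sigma_p$ is continuous, nondecreasing in $a$, and at most $b^{1-p}\sin^p\frac\pi{2p}$. Moreover,*
$$\sigma_p(a,b)<\Big(\frac{qa}{pb}\Big)^{1/q},\qquad\text{and hence}\qquad \sigma_p(a,b)^{1/p}\sigma_q(b,a)^{1/q}<1.\tag{5}$$

*Proof.* We have $\sigma_p=b^{1-p}\inf J$, where
$$J(\theta)=\frac{ab^{p-1}\cos p\theta+\sin^p\theta}{\sin p\theta},\qquad J'(\theta)=\frac{p\,(u(\theta)-ab^{p-1})}{\sin^2p\theta}.\tag{6}$$
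So the infimum is $J(\theta_0)$. The formula follows from the identity
$$\sin\theta=\sin p\theta\cos((p-1)\theta)-\cos p\theta\sin((p-1)\theta).$$
Continuity follows from the formula. Monotonicity and the upper bound follow from the definition.

Put $\phi=(p-1)\theta_0\in(0,\pi/2)$. Since $\phi\cos\phi<\sin\phi$,
$$b^p\sigma_p^q=\sin^p\theta_0\cos^q\phi\le\sin^{p-1}\theta_0\,\frac{\phi\cos\phi}{p-1}<\frac{u(\theta_0)}{p-1}\le\frac qp\,ab^{p-1}.$$
This is (5). ∎

## 3. Localized interpolation and one-sided transfer

We use a standard fact. For $\varepsilon>0$ and $0<\kappa<1$, there is an entire function $g$ with
$$g(0)=1,\qquad |g(\zeta)|\le C\exp(\varepsilon|\operatorname{Im}\zeta|-2|\zeta|^\kappa).\tag{7}$$
One takes the Fourier transform of a Gevrey bump function of order less than $1/\kappa$ with small support; see [H, §1.3].

**Lemma 2.** *Let $\Lambda$ be $p$-separated, $0<s'<D_p(\Lambda)$ and $0<\kappa<1$. For each $\omega$ and each $v\in(0,\infty)\setminus\Gamma_\omega$, there is a function $Q$, meromorphic in $\operatorname{Re}\zeta>0$, whose poles are simple and lie in $\Gamma_\omega\cup\{v\}$, such that*
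$$\operatorname{Res}_vQ=1,\qquad|\operatorname{Res}_\gamma Q|\le Ce^{-|v-\gamma|^\kappa}\quad(\gamma\in\Gamma_\omega),$$
$$|Q(\zeta)|\le\frac{C\exp(-\pi s'|\operatorname{Im}\zeta|-|\zeta-v|^\kappa)}{\min\{1,\operatorname{dist}(\zeta,\Gamma_\omega\cup\{v\})\}^2}\qquad(\operatorname{Re}\zeta\ge1).$$
*The constant $C$ is independent of $\omega$ and $v$.*

*Proof.* Choose $L>0$ and $n\in\mathbb N$ with $D=n/L>s'$, such that every $\Gamma_\omega$ has at least $n$ points in every interval $[kL,(k+1)L)$, $k\ge0$. Keep exactly $n$ points in each of these intervals, and adjoin the points $-j/D$ for $j\ge1$. The resulting set $\Gamma$ is separated, uniformly in $\omega$. Its signed counting function is $Dx+e(x)$ with $|e|\le n$. Consequently
$$S(\zeta)=\lim_{R\to\infty}\prod_{\gamma\in\Gamma,\ |\gamma|<R}(1-\zeta/\gamma)$$
is an entire function, real on $\mathbb R$. For $\operatorname{Im}\zeta>0$, integration by parts gives
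$$\frac{S'(\zeta)}{S(\zeta)}=-i\pi D-\int_{\mathbb R}\frac{e(x)\,dx}{(\zeta-x)^2}.$$
Thus $h=\log|S|-\pi D\operatorname{Im}\zeta$ satisfies $|\nabla h|\le\pi n/\operatorname{Im}\zeta$. Integrating along a hyperbolic geodesic, we get
$$|h(\zeta)-h(v+i)|\le C\log(2+|\zeta-v|)\qquad(\operatorname{Im}\zeta\ge1).$$

Put $\Delta(\zeta)=\min\{1,\operatorname{dist}(\zeta,\Gamma)\}$. For $|y|\le1$, separation gives
$$\frac{|S(x+iy)|^2}{|S(x+i)|^2}=\prod_{\gamma\in\Gamma}\frac{(x-\gamma)^2+y^2}{(x-\gamma)^2+1}\asymp\Delta(x+iy)^2.$$
These two estimates, together with $|S(\bar\zeta)|=|S(\zeta)|$, yield
$$\Big|\frac{S(v)}{S(\zeta)}\Big|\le C\frac{\Delta(v)}{\Delta(\zeta)}(1+|\zeta-v|)^Ce^{-\pi D|\operatorname{Im}\zeta|}\qquad(\zeta\notin\Gamma).$$
Take $g$ from (7) with $\varepsilon=\pi(D-s')$, and set
$$Q(\zeta)=\frac{S(v)\,g(\zeta-v)}{S(\zeta)(\zeta-v)}.$$
The bound on $Q$ follows at once. For the residue at $\gamma\in\Gamma$, multiply by $\zeta-\gamma$, let $\zeta\to\gamma$, and use $\Delta(v)\le|v-\gamma|$. ∎

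By separation, every real interval of length $1$ contains a point at distance at least $c$ from $\Gamma_\omega\cup\{v\}$. The vertical sides of our contours will always pass through such points.

Given $f$ and $\omega$, we write
$$F(\zeta)=f\big((p\zeta/2)^{1/p}\omega\big),\tag{8}$$
with the principal branch. Thus $F(v)=f(\rho\omega)$ when $v=\tau_p(\rho)$. In these coordinates $dx=\frac12\rho^{d-p}\,dv\,d\omega$.

**Lemma 3.** *Let $\Lambda$ be $p$-separated with $D_p(\Lambda)>\sigma_p(a,b)$. Let $W=m(\tau_p)e^{\pi a\tau_p}$ with $m$ moderate, and let $1\le r\le\infty$. Then every continuous $f\in L^1$ satisfies*
$$\|Wf\|_{L^r}\le C\|Wf\|_{r,\Lambda}+C\|e^{\pi b\tau_q}\hat f\|_1.$$

*Proof.* Assume that $A=\|e^{\pi b\tau_q}\hat f\|_1$ is finite. Then $f$ is entire. Fourier inversion and Young's inequality $|y||\xi|\le b^{1-p}|y|^p/p+b|\xi|^q/q$ give
$$|F(\zeta)|\le A\exp\big(\pi b^{1-p}|\zeta|\,|\sin(p^{-1}\arg\zeta)|^p\big).\tag{9}$$
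Choose $s'<D_p(\Lambda)$ and $0<\theta<\frac\pi{2p}$ with
$$\eta:=s'\sin p\theta-a\cos p\theta-b^{1-p}\sin^p\theta>0.$$
Fix $\kappa\in(\kappa_0,1)$ and $1<\nu<\pi/(2p\theta)$. We claim that for all $v\geq0$,
$$|F(v)|e^{\pi av}\le C\sum_{\gamma\in\Gamma_\omega}|F(\gamma)|e^{\pi a\gamma}e^{-|v-\gamma|^\kappa}+CAe^{-v^\kappa}.\tag{10}$$

This is trivial if $v\le3$ or $v\in\Gamma_\omega$. Otherwise take $Q$ from Lemma 2 and $\varepsilon>0$. Integrate
$$F(\zeta)\,e^{\pi a\zeta}\,e^{-\varepsilon\zeta^\nu}Q(\zeta)$$
around the trapezoid $\{|\arg\zeta|\le p\theta,\ v_0\le\operatorname{Re}\zeta\le v_1\}$, where $v_0\in[1,2]$.

In this sector $\operatorname{Re}\zeta^\nu\ge c|\zeta|^\nu$, so the integral over the right side tends to $0$ as $v_1\to\infty$. On the other three sides, (9) and Lemma 2 bound the integrand, uniformly in $\varepsilon$, by
$$CAe^{-\pi\eta|\zeta|-|\zeta-v|^\kappa}\le CAe^{-v^\kappa}e^{-\pi\eta|\zeta|+|\zeta|^\kappa}.$$
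The residue theorem therefore gives (10) with an extra factor $e^{-\varepsilon v^\nu}$ on the left. Letting $\varepsilon\to0$ proves (10).

Now put $\tilde m(v)=m(v)(1+v)^{(d/p-1)/r}$. Then $\tilde m(v)\le C\tilde m(v')e^{|v-v'|^\kappa/2}$. The kernel $e^{-|v-\gamma|^\kappa/2}$ has uniformly bounded sums over $\gamma\in\Gamma_\omega$ and uniformly bounded integrals over $v$. Multiplying (10) by $\tilde m(v)$ and applying Schur's test, we obtain
$$\|\tilde me^{\pi av}F\|_{L^r(0,\infty)}\le C\|\tilde me^{\pi av}F\|_{\ell^r(\Gamma_\omega)}+CA.$$
Taking the $L^r$ norm in $\omega$ gives the required estimate on $|x|\ge1$. On $|x|\le1$, use $|f|\le A$. ∎

**Lemma 4.** *Let $\Lambda,M$ be $p$- and $q$-separated, with densities satisfying $s^{1/p}t^{1/q}\ge1$. Let $f$ be continuous, with $e^{\varepsilon|x|^p}f\in L^1$ and $e^{\varepsilon|\xi|^q}\hat f\in L^1$ for some $\varepsilon>0$. If $\|f\|_{1,\Lambda}=\|\hat f\|_{1,M}=0$, then $f=0$.*

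*Proof.* Put
$$\alpha=\sup\{a':e^{\pi a'\tau_p}f\in L^1\},\qquad \beta=\sup\{b':e^{\pi b'\tau_q}\hat f\in L^1\}.$$
Both are positive. Suppose that both are finite. If $s>\sigma_p(\alpha,\beta)$, then $s>\sigma_p(a',b')$ for some $a'>\alpha$ and $b'<\beta$, and Lemma 3 contradicts the definition of $\alpha$. So $s\le\sigma_p(\alpha,\beta)$, and likewise $t\le\sigma_q(\beta,\alpha)$. This contradicts (5).

Hence one of them is infinite, say $\beta$. Since $\sigma_p(a',b')\le (b')^{1-p}$, Lemma 3 gives $\alpha=\infty$ as well. By Young's inequality,
$$\iint|f(x)||\hat f(\xi)|e^{2\pi|x||\xi|}\,dx\,d\xi<\infty.$$
The Beurling–Hörmander theorem, in the $d$-dimensional form of [BDJ], says that this forces $f=0$. ∎

## 4. From Schwartz decay to exponential decay

**Proposition 5.** *Let $\Lambda,M$ be $p$- and $q$-separated, with densities satisfying $s^{1/p}t^{1/q}>1$, and let $\varepsilon_0>0$. There are $\varepsilon,C>0$ such that every Schwartz function $f$ satisfies*
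$$\|e^{\varepsilon|x|^p}f\|_1+\|e^{\varepsilon|\xi|^q}\hat f\|_1\le CB,$$
*where*
$$B=\|e^{\varepsilon_0|x|^p}f\|_{1,\Lambda}+\|e^{\varepsilon_0|\xi|^q}\hat f\|_{1,M}+\|f\|_1+\|\hat f\|_1.$$

*Proof.* Replacing $f(x)$ by $f(\ell x)$ replaces $(\Lambda,M)$ by $(\Lambda/\ell,\ell M)$ and $(s,t)$ by $(\ell^ps,\ell^{-q}t)$. So we may assume that $s,t>1$. Fix $k\in(1,3/2)$ with $k^{2/q}<s$ and $k^{2/p}<t$.

*Step 1: sampling the low frequencies.* Let $R$ be large and put $V=2R/p$. Split $f=f_0+f_1$, where $\hat f_0=\hat f\,\mathbf 1_{\{|\xi|^q\le k^2R\}}$, and define $F_0$ and $F_1$ as in (8). On $\operatorname{Re}\zeta\ge V$, the derivative of $(p\zeta/2)^{1/p}$ has modulus at most $\frac12R^{-1/q}$. Hence
$$|F_0(\zeta)|\le B\exp(\pi k^{2/q}|\operatorname{Im}\zeta|)\qquad(\operatorname{Re}\zeta\ge V).$$

Fix $s'\in(k^{2/q},s)$ and put $\eta=\frac\pi2(s'-k^{2/q})$. For $v\in[kV,3V]\setminus\Gamma_\omega$, take $Q$ from Lemma 2 with $\kappa=1/2$. Integrate
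$$F_0(\zeta)\,Q(\zeta)\,e^{-\eta(\zeta-v)^2/V}$$
around a rectangle with horizontal sides $\operatorname{Im}\zeta=\pm V$, whose vertical sides have abscissas in $[V,V+1]$ and $[4V-1,4V]$. At a point $\zeta=x+iy$ of this contour, the integrand has modulus at most
$$CB\exp\big(-2\eta|y|+\eta y^2/V-\eta(x-v)^2/V\big)\le CB\exp\big(-\eta|y|-\eta(x-v)^2/V\big)\le CBe^{-cR}.$$
Therefore
$$|F_0(v)|\le C\sum_{\gamma\in\Gamma_\omega\cap[V,4V]}|F_0(\gamma)|e^{-|v-\gamma|^{1/2}}+CBe^{-cR}.\tag{11}$$

*Step 2: an estimate on shells.* By separation and the Sobolev inequality on intervals of length $\delta$,
$$\sum_{\gamma\in\Gamma_\omega\cap[V,4V]}|F_1(\gamma)|^2\le C\int_V^{5V}(|F_1|^2+|F_1'|^2).$$
Apply Schur's test to (11) and use $F=F_0+F_1$. This gives
$$\int_{kV}^{3V}|F|^2\le C\sum_{\gamma\in\Gamma_\omega\cap[V,4V]}|F(\gamma)|^2+C\int_V^{5V}(|F_1|^2+|F_1'|^2)+CB^2e^{-cR}.$$
On $[V,5V]$ we have $\rho^{d-p}\asymp R^{d/p-1}$ and $|F_1'(v)|\le R^{-1/q}|\nabla f_1(\rho\omega)|$. Multiply the last inequality by $R^{d/p-1}$ and integrate over $\omega$. The sum contributes at most
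$$C\|f\|_\infty e^{-\varepsilon_0R}\|e^{\varepsilon_0|x|^p}f\|_{1,\Lambda}\le CB^2e^{-\varepsilon_0R}.$$
By Plancherel's theorem, we obtain
$$\|f\|_{L^2(kR\le|x|^p\le3R)}\le CR^{-1/q}\big\||\xi|\hat f\big\|_{L^2(|\xi|^q>k^2R)}+CBe^{-cR}.\tag{12}$$

*Step 3: iteration.* Put
$$e_j=\|f\|_{L^2(k^j\le|x|^p<k^{j+1})}+\|\hat f\|_{L^2(k^j\le|\xi|^q<k^{j+1})}.$$
Use (12) and its symmetric version with $R=k^{j-1}$. For $j\ge j_0$ this gives
$$e_j\le C_0\sum_{l\ge1}k^le_{j+l}+C_0Be^{-ck^j},\tag{13}$$
where $j_0$, $C_0$ and $c$ are independent of $f$. The constant $C_0$ may be large, but only later shells occur on the right.

Choose $N$ with $C_0\sum_{l\ge1}k^{l(1-N)}\le\frac12$. Since $f$ is a Schwartz function,
$$T_j=\sup_{i\ge j}k^{N(i-j)}e_i$$
is finite. Apply (13) at each index $i\ge j$, multiply by $k^{N(i-j)}$, and take the supremum. We get
$$T_j\le\tfrac12T_j+CBe^{-ck^j/2}.$$
Hence $e_j\le T_j\le CBe^{-ck^j/2}$ for $j\geq j_0$. For small $\varepsilon$, the proposition follows by applying the Cauchy–Schwarz inequality on each shell and summing. The remaining bounded regions contribute at most $CB$. ∎

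## 5. Proofs of Theorem 1 and the corollaries

**Proof of Theorem 1.** Put
$$\mathcal N(f)=\|Wf\|_{r,\Lambda}+\|W_*\hat f\|_{r_*,M},\qquad \mathcal B(f)=\mathcal N(f)+\|f\|_1+\|\hat f\|_1.$$
A moderate weight is bounded below by $ce^{-Cv^{\kappa_0}}$. So for $a'<a$ and $b'<b$, Hölder's inequality gives
$$\|e^{\pi a'\tau_p}f\|_{1,\Lambda}+\|e^{\pi b'\tau_q}\hat f\|_{1,M}\le C\mathcal N(f).\tag{14}$$

*The exponential rates.* Let $\alpha$ be the supremum of those $a'\in(0,a)$ for which an inequality $\|e^{\pi a'\tau_p}f\|_1\le C_{a'}\mathcal B(f)$ holds for all Schwartz $f$. Define $\beta\le b$ in the same way for $\hat f$. By Proposition 5 and (14), both are positive.

Lemma 3, (14) and the continuity of the thresholds show that
$$\alpha<a\ \Longrightarrow\ s\le\sigma_p(\alpha,\beta),\qquad\qquad \beta<b\ \Longrightarrow\ t\le\sigma_q(\beta,\alpha).$$
Indeed, suppose that $\alpha<a$ and $s>\sigma_p(\alpha,\beta)$. Then Lemma 3 applies with $r=1$ and some rates $a'\in(\alpha,a)$ and $b'<\beta$, which contradicts the definition of $\alpha$.

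By (5) and the first condition in (3), we cannot have both $\alpha<a$ and $\beta<b$. Say $\beta=b$. Then $\alpha<a$ would give $s\le\sigma_p(\alpha,b)\le\sigma_p(a,b)$, contrary to (3). The case $\alpha=a$ is symmetric. So $\alpha=a$ and $\beta=b$.

*The exact weights.* Choose $b'<b$ with $s>\sigma_p(a,b')$. Lemma 3 gives
$$\|Wf\|_{L^r}\le C\|Wf\|_{r,\Lambda}+C\|e^{\pi b'\tau_q}\hat f\|_1\le C\mathcal B(f).$$
The same argument bounds $\|W_*\hat f\|_{L^{r_*}}$.

*The lower order terms.* It remains to show that $\|f\|_1+\|\hat f\|_1\le C\mathcal N(f)$. If this fails, there are Schwartz functions $f_n$ with $\|f_n\|_1+\|\hat f_n\|_1=1$ and $\mathcal N(f_n)\to0$. By Proposition 5, the norms $\|e^{\varepsilon|x|^p}f_n\|_1$ and $\|e^{\varepsilon|\xi|^q}\hat f_n\|_1$ are bounded. So $f_n$ and $\hat f_n$ are uniformly bounded, uniformly Lipschitz, and have uniformly small $L^1$ tails.

Along a subsequence, $f_n\to f$ and $\hat f_n\to\hat f$ locally uniformly and in $L^1$. In particular $\|f\|_1+\|\hat f\|_1=1$. By (14) and Fatou's lemma, $f$ satisfies the hypotheses of Lemma 4. So $f=0$, a contradiction. ∎

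**Proof of Corollary 3.** By (5), condition (1) implies (3). The converse fails, since (3) allows $s$ slightly below $(qa/pb)^{1/q}$ when $t$ is large.

We use the following result from [KNS, §2.1]: if $s_{\rm gap}^{1/p}t_{\rm gap}^{1/q}>1$, $f\in\mathcal H$, and $f|_\Lambda$ and $\hat f|_M$ decay faster than every power, then $f$ is a Schwartz function. This applies to our $f$.

Let $s'<s_{\rm gap}$. By the mean value theorem, the gaps of $\Gamma_{\pm1}$ are eventually at most $1/s'$. Greedy selection gives $\delta$-separated subsets whose gaps are eventually at most $1/s'+\delta$. Treat $M$ in the same way. With suitable parameters, we obtain separated subsets of $\Lambda$ and $M$ that satisfy (3). Apply Theorem 1 to them with $r=r_*=\infty$, $W=(1+|x|)^{-K}e^{\pi a\tau_p}$ and $W_*=(1+|\xi|)^{-K}e^{\pi b\tau_q}$. ∎

**Proof of Corollary 4.** Part (i) follows from Proposition 5 and Lemma 4.

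In (ii) and (iii), Lemma 1 shows that (3) holds. So (2) holds on all of $\mathbb R^d$ by Theorem 1. For such global bounds, the stated conclusions are the classical theorems of Hardy and Morgan; see [BDJ] for $\mathbb R^d$.

For the last assertion of (ii), it suffices to find a nonzero Schwartz function with infinitely many zeros that satisfies (2) on $\Lambda$ and $M$. There are three cases.

- If $s\le1/2$, take $f(x)=e^{-\pi x^2/2}\sin(\pi sx^2)$. It vanishes on $\Lambda$. Since $\operatorname{Re}(\frac12\pm is)^{-1}\ge1$, we have $|\hat f(\xi)|\le Ce^{-\pi\xi^2}$. The case $t\le1/2$ is symmetric.
- If $st<1$, the non-uniqueness theorem of [KNS] gives a nonzero Schwartz function with $f|_\Lambda=0$ and $\hat f|_M=0$.
- If $st=1$, dilate so that $s=t=1$. Radchenko and Viazovska [RV] construct an even Schwartz function with $f(\sqrt n)=\delta_{n,2}$ and $\hat f(\sqrt n)=0$ for all $n\ge1$. ∎

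## 6. Proof of Theorem 2(i)

The last assertion follows from the first. Indeed, if $s<\sigma_p(a,b)$, apply the first assertion with some $a''<a$ such that $\sigma_p(a'',b)\ge s$, and take $a'\in(a'',a)$.

After a dilation, we may assume that $b=1$. Write $\sigma=\sigma_p(a,1)$ and $u=u(\theta_0)\le a$. Then $\gamma_{j+1}-\gamma_j\ge1/\sigma$. Discard finitely many terms so that all $\gamma_j>1/\sigma$.

*Step 1: an extremal subharmonic function.* Let $H$ be the even, $\pi$-periodic function given by
$$H(\theta)=\begin{cases}\sigma\sin p\theta-u\cos p\theta,&0\le\theta\le\theta_0,\\ \sin^p\theta,&\theta_0\le\theta\le\pi/2.\end{cases}$$
Apply (6) with $u$ in place of $ab^{p-1}$. It shows that $H\le|\sin\theta|^p$ and that $H$ is $C^1$ at $\theta_0$. Define a continuous function $U$ on $\mathbb C$ by
$$U(z^2)=\tfrac{2\pi}p|z|^pH(\arg z).$$
Then
$$U(w)\le\tfrac{2\pi}p|\operatorname{Im}\sqrt w|^p,\qquad U(\rho^2)=-\pi u\,\tau_p(\rho)\quad(\rho>0).\tag{15}$$

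In the sector $|\arg w|<2\theta_0$, use the conformal coordinate $\zeta=\frac2pw^{p/2}$. There $U=\pi\sigma|\operatorname{Im}\zeta|-\pi u\operatorname{Re}\zeta$. Outside this sector, $U$ is a convex function of $\sqrt w$. The two pieces join in a $C^1$ manner, and the origin is removable. So $U$ is subharmonic. Its Riesz measure on the positive axis is the image of $\sigma\,dv$ under the map $X(v)=(pv/2)^{2/p}$.

*Step 2: prescribing the zeros.* Put $w_j=X(\gamma_j)$ and $I_j=(\gamma_j-\frac1{2\sigma},\gamma_j+\frac1{2\sigma})$. These intervals are disjoint, and $X(I_j)$ has length $\ell_j\asymp w_j/\gamma_j$. Define
$$E_j(w)=\log|w-w_j|-\sigma\int_{I_j}\log|w-X(v)|\,dv.$$
If $|w-w_j|\le2\ell_j$, then $E_j(w)=\log(|w-w_j|/\ell_j)+O(1)$. The mean of $X-w_j$ over $I_j$ is $O(\ell_j/\gamma_j)$. So for $|w-w_j|\ge2\ell_j$, Taylor's formula gives
$$|E_j(w)|\le C\big(\ell_j^2|w-w_j|^{-2}+\gamma_j^{-2}\big).$$

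The sum $\sum_j\min\{1,\ell_j^2|w-w_j|^{-2}\}$ is bounded uniformly in $w$. To see this, write $|w|=X(v)$. The terms with $w_j\notin[|w|/2,2|w|]$ are $O(\gamma_j^{-2})$, and the others are $O(\min\{1,|v-\gamma_j|^{-2}\})$.

It follows that $E=\sum_jE_j$ is bounded above on $\mathbb C$. It is also bounded below, uniformly in $j$, on the intervals
$$Y_j=X\big([\gamma_j+\tfrac1{4\sigma},\gamma_j+\tfrac3{4\sigma}]\big),$$
whose lengths are comparable to $w_j^{1-p/2}$.

Let $P$ be the canonical product with zeros $w_j$. It has finite order. In $U_0=U+E-\log|P|$ the logarithmic singularities cancel. The Riesz measure of $U_0$ is that of $U$ with the part on $\bigcup_j X(I_j)$ removed. Hence $U_0$ is subharmonic. It has finite order, because the circular means of $\log^+(1/|P|)$ grow at most polynomially by Jensen's formula.

We now use Yulmukhametov's theorem [Y]. *If $U_0$ is subharmonic of finite order and $A>0$, then there is an entire function $G_0$ such that $\log|G_0(w)|=U_0(w)+O(\log|w|)$ as $w\to\infty$ outside a family of discs $D(z_k,r_k)$ with $\sum_{|z_k|>R}r_k=O(R^{-A})$.*

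Take $A=p$. Outside the discs,
$$\log|PG_0|=U+E+O(\log|w|).$$
Every large $w$ is the centre of a circle of radius $O(|w|^{-p})$ that avoids the discs, and $U=U(w)+O(1)$ on that circle. By the maximum principle, $|PG_0|\le C(1+|w|)^Ce^U$ everywhere. Also, for large $j$ the discs cannot cover $Y_j$.

Divide $PG_0$ by finitely many of the factors $w-w_j$. With enough factors, we obtain an entire function $G$ and points $y_j\in Y_j$, for large $j$, such that
$$|G(w)|\le C(1+|w|)^{-d}e^{U(w)}\quad(w\in\mathbb C),\qquad|G(y_j)|\ge y_j^{-C}e^{U(y_j)}.\tag{16}$$

*Step 3: the Fourier transform.* Put $f(z)=G(z\cdot z)$ for $z\in\mathbb C^d$. On $\mathbb R^d$, this function is radial and vanishes on all but finitely many of the given spheres. By (15), (16) and $u\le a$, the function $(1+|x|)^Ke^{\pi a\tau_p}f$ is unbounded for large $K$.

For $z=x+iy$ we have $2(\operatorname{Im}\sqrt{z\cdot z})^2=|z\cdot z|-\operatorname{Re}(z\cdot z)\le2|y|^2$. That is,
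$$|\operatorname{Im}\sqrt{z\cdot z}|\le|y|.\tag{17}$$
If $|z\cdot z|\ge|y|^2/4$, then $|x|^2\le5|z\cdot z|$. Otherwise $|x|\le2|y|$ and $|\operatorname{Im}\sqrt{z\cdot z}|\le|y|/2$. Using (15)–(17) in these two regions, we find
$$\int_{\mathbb R^d}|f(x+iy)|\,dx\le Ce^{2\pi|y|^p/p}+C|y|^de^{2\pi|y/2|^p/p}\le Ce^{2\pi|y|^p/p}.$$
For bounded $y$ we have $f(x+iy)=O((1+|x|)^{-2d})$, so we may shift the contour in the Fourier integral. This gives
$$|\hat f(\xi)|\le C\exp(2\pi y\cdot\xi+2\pi|y|^p/p).$$
Taking $y=-|\xi|^{q-2}\xi$ yields $|\hat f|\le Ce^{-\pi\tau_q}$. Both $f$ and $\hat f$ decrease faster than every power, so $f$ is a Schwartz function. ∎

## 7. Proof of Theorem 2(ii)

After a dilation, we may assume that $s=t=1$. Put
$$\gamma_1=2,\qquad\gamma_{j+1}=\gamma_j+1+\frac1{\log\gamma_j},\qquad\gamma_j^*=\gamma_j,$$
and define radii by $\tau_p(\rho_j)=\tau_q(\rho_j^*)=\gamma_j$. We identify radial functions with functions of the radius.

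We use Ingham's inequality [I]. *If the real numbers $x_i$ are $h$-separated and $2\Omega h>1$, then*
$$\int_{-\Omega}^\Omega\Big|\sum_i c_ie^{2\pi ix_i\xi}\Big|^2d\xi\ge\Omega\big(1-(2\Omega h)^{-2}\big)\sum_i|c_i|^2.$$

*Step 1: building blocks.* Let $j$ be large, and put $\rho=\rho_j$ and $\varepsilon=c_1/\log\rho$. By the mean value theorem,
$$\rho_{i+1}-\rho_i\ge\frac{1+1/\log\gamma_i}{2\rho_{i+1}^{p-1}}.$$
So if $c_1=c_1(p)$ is small, the points $\pm\rho_i$ with $\rho_i\le(1+\varepsilon)\rho$ are $h$-separated, where $h^{-1}=2(1-3\varepsilon)\rho^{p-1}$.

Take $\Omega=(1-2\varepsilon)\rho^{p-1}$. The constant in Ingham's inequality is then at least $\varepsilon\Omega$. By duality in $L^2(-\Omega,\Omega)$, there is an entire function $\psi$ that equals $1$ at $\rho$, vanishes at all the other points just listed, and satisfies
$$|\psi(z)|\le(2/\varepsilon)^{1/2}e^{2\pi\Omega|\operatorname{Im}z|}.$$

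By (7), fix an entire function $g$ with $g(0)=1$ and $|g(z)|\le Ce^{2\pi|\operatorname{Im}z|-|z|^{1/2}}$. Set
$$\chi(z)=\psi(z)g(z-\rho),\qquad\phi_j(x)=\chi(|x|)+\chi(-|x|).$$
The function $\phi_j$ is an entire function of $x\cdot x$, and
$$\phi_j(\rho_i)=\delta_{ij}\quad\text{if }\rho_i\le(1+\varepsilon)\rho,\qquad|\phi_j(x)|\le C\varepsilon^{-1/2}e^{-||x|-\rho|^{1/2}}.\tag{18}$$
For large $j$ we have $\Omega+1\le(1-\varepsilon)\rho^{p-1}$. So (17), (18) and the Paley–Wiener theorem give
$$\operatorname{supp}\hat\phi_j\subset\{|\xi|\le(1-\varepsilon)\rho^{p-1}\},\qquad\|\hat\phi_j\|_\infty\le C\rho^d.\tag{19}$$

*Step 2: the errors are small.* Put $\Theta_i=\exp(\rho_i^{1/(4q)})$ and $\Theta_i^*=\exp((\rho_i^*)^{1/(4p)})$.

If $\rho_i>(1+\varepsilon)\rho$, then $\rho_i-\rho\ge c\rho_i/\log\rho_i$ and $\varepsilon^{-1}\le C\log\rho_i$. Hence (18) gives
$$\sum_{i\ne j}|\phi_j(\rho_i)|\Theta_i\to0\qquad(j\to\infty).$$
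By (19) and the relation $(p-1)/p=1/q$,
$$\sum_i|\hat\phi_j(\rho_i^*)|\Theta_i^*\le C\rho^C\exp\big((1-\varepsilon)^{1/(4p)}\rho^{1/(4q)}\big)=o(\Theta_j),$$
because $\varepsilon\rho^{1/(4q)}/\log\rho\to\infty$. Exchanging the roles of the two sides gives radial functions $\phi_j^*$ with $\widehat{\phi_j^*}(\rho_j^*)=1$ and the symmetric estimates.

*Step 3: exact interpolation.* Consider the Banach space of sequences $(\alpha_j,\beta_j)_{j\ge J}$ with norm $\sum_{j}(|\alpha_j|\Theta_j+|\beta_j|\Theta_j^*)$. To such a sequence associate
$$f=\sum_{j\ge J}(\alpha_j\phi_j+\beta_j\phi_j^*).$$
By (18) and (19), for each $n$ the suprema of $(1+|x|)^n|\phi_j|$ and $(1+|\xi|)^n|\hat\phi_j|$ grow at most polynomially in $j$. The same holds for $\phi_j^*$. So $f$ and $\hat f$ decrease faster than every power, and $f$ is a Schwartz function.

Let $T$ send the sequence to $(f(\rho_j),\hat f(\rho_j^*))_{j\ge J}$. By Step 2, $\|T-I\|\le1/2$ when $J$ is large, so $T$ is invertible. Hence there is a radial Schwartz function $f$ with
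$$f(\rho_J)=1,\qquad f(\rho_j)=\hat f(\rho_j^*)=0\quad(j>J).$$
Keep only the spheres with $j>J$. Both families have density $1$, and $f\ne0$. By Lemma 4,
$$\|e^{\varepsilon|x|^p}f\|_1+\|e^{\varepsilon|\xi|^q}\hat f\|_1=\infty$$
for every $\varepsilon>0$. ∎
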